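# Same-sign flavour correlations in supersymmetric U(1)′ seesaw models at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Right-handed neutrinos from $\tilde Z'$ cascades can be sought through the flavour difference $2e-2\mu$. Its same-sign background, however, consists mostly of events with one non-prompt lepton, which need not be $e/\mu$ symmetric. We classify, for every lepton multiplicity, the flavour observables that cancel all backgrounds with up to $r$ leptons of arbitrary flavour composition, and we determine the optimal test. For $r=1$ the flavour difference has no power at any luminosity. The same-sign combination $ee+\mu\mu-e\mu$ then cancels exactly and carries all the flavour information in the dilepton channel. For a pure $ee$ signal on a symmetric background, including it lowers the discovery luminosity by a factor between $3/2$ and $2$ relative to the best $e\leftrightarrow\mu$ exchange test. We also derive a sharp dilepton inequality that needs no efficiency calibration, and optimal $3\ell$ and $4\ell$ weights. Published benchmark yields, with one estimated input, give $5\sigma$ at about $8\ {\rm fb}^{-1}$ without a model of single fake leptons.

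## 1 Introduction

Neutrino masses and dark matter can have a common origin in a supersymmetric seesaw model with an extra $U(1)'$. Anomaly cancellation calls for right-handed neutrinos (RHNs), and a right-handed sneutrino is a thermal relic if the gaugino $\tilde Z'$ is light [1]. Being Majorana particles, the RHNs give same-sign dileptons (SSD) [2] as well as opposite-sign dileptons (OSD).

Bandyopadhyay and Chun [3] studied RHNs from stop and sbottom cascades and proposed the differences $2e-2\mu$ and $3e-3\mu$. They reported $5\sigma$ in the SSD difference with about $2\ {\rm fb}^{-1}$. The method relies on a background that is symmetric between electrons and muons. Yet 95% of their SSD background is $t\bar t$, whose two $W$ leptons have opposite charges. Such an event must contain a non-prompt or mismeasured lepton, and no symmetry governs its flavour.

Flavour symmetry has since become a general search tool. The methods of [4–6] compare a sample with its image under $e\leftrightarrow\mu$, and Ref. [7] uses a one-sided charge–flavour asymmetry. In applications, fake leptons are estimated separately [8, 9]. A recent same-sign search assigns that estimate a 30% normalisation uncertainty [10].

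The subtraction $ee+\mu\mu-e\mu$ is itself an old tool for *opposite-sign* pairs [11, 12], where Barr [13] noted that it also accounts for $W$ plus a fake lepton. We have not found in earlier work the classification of such cancellations, or the optimal tests built on them. Our results are:

1. A selection rule that lists every linear flavour observable cancelling the background, for any multiplicity and any number $r$ of uncontrolled leptons.
2. The optimal discovery luminosity, and its exact gain over all exchange-symmetry tests.
3. Closed-form tests that tolerate one uncontrolled lepton per event. Tolerating two is impossible for this signal.

Sections 2 and 3 describe the signal, backgrounds and benchmark points. Section 4 contains the general results, Section 5 applies them to the LHC channels, and Section 6 concludes. No new simulation is used.

## 2 $\tilde Z'$ phenomenology

We take the $U(1)_\chi$ model of [1, 3], in which each side of the event contains the chain

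$$
\tilde t\ (\tilde b)\to t\ (b)\,\tilde Z',\qquad \tilde Z'\to N\tilde N_1,\qquad N\to\ell^\pm W^\mp . \tag{2.1}
$$

Call the lepton in the last step an *$N$-lepton*. Its flavour bias is

$$
\delta=\frac{{\rm Br}(N\to eW)-{\rm Br}(N\to\mu W)}{{\rm Br}(N\to eW)+{\rm Br}(N\to\mu W)} . \tag{2.2}
$$

Ref. [3] assumes $\delta=1$.

Assign $\sigma=+1$ to an electron and $\sigma=-1$ to a muon. For two $N$-leptons,

$$
\langle\sigma_1\rangle=\langle\sigma_2\rangle=\delta,\qquad \langle\sigma_1\sigma_2\rangle=\delta^2 . \tag{2.3}
$$

Every other prompt lepton in the chain is flavour universal. The flavour difference measures the first moment in (2.3). We shall see that only the second is protected against fake leptons.

## 3 Backgrounds and benchmark points

Divide the events into finitely many *cells* using flavour-blind information: the number $n$ of light leptons, their charges $q_i$, the kinematics and the jets. The counts for each cell and each $\sigma\in\{\pm1\}^n$ are independent Poisson variables with means $L\lambda$, where $L$ is the luminosity. In a given cell, lepton $i$ has efficiency $\epsilon_i(\sigma_i)>0$.

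Background leptons are of three kinds.

- A lepton from a $W$ or $\tau$ is an electron or a muon with equal probability, independently of the rest of the event.
- A $Z/\gamma^*$ gives an opposite-charge pair, which is $ee$ or $\mu\mu$ with equal probability.
- Any other lepton is *irregular*, and we assume nothing about its rate or flavour. Examples are hadron decays, conversions, misidentified jets, charge flips, and $Z$ leptons whose partner fails identification.

The first two kinds are *regular*. A background with at most $r$ irregular leptons per event is then, in each cell, a non-negative combination of

$$
b(\sigma)=\prod_{i\in F}\delta_{\sigma_i\tau_i}\prod_{(ij)\in M}\delta_{\sigma_i\sigma_j}\prod_{i\notin F}\epsilon_i(\sigma_i),\qquad |F|\le r . \tag{3.1}
$$

Here $F$ is the set of irregular leptons, $\tau_i$ are their flavours, and $M$ is a set of disjoint opposite-charge pairs outside $F$. We denote this cone of backgrounds by $\mathcal C_r$. Its coefficients are arbitrary in every cell, so no cross section, shape or fake rate enters.

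Equation (3.1) is our physical hypothesis. It assumes factorised efficiencies, and it neglects lepton masses and interference between identical leptons from different resonances. Departures from it are bounded in Section 5.1.

For numerical comparison we use the three benchmark points of [3], listed in Table 1. They serve as a common yardstick, and we do not claim that they survive later LHC limits.

| Channel | BP1 | BP2 | BP3 | Background |
|---|---|---|---|---|
| SSD $ee$ | 613.07 | 31.32 | 638.62 | 250.29 |
| SSD $\mu\mu$ | 7.0 | 0.46 | 8.91 | 264.76 |
| OSD $ee$ | 830.00 | 44.32 | 890.90 | 9349.62 |
| OSD $\mu\mu$ | 117.28 | 7.01 | 106.36 | 9260.42 |
| $3e$ | 86.39 | 4.84 | 69.20 | 9.43 |
| $3\mu$ | 1.69 | 0.08 | 1.73 | 11.67 |
| $4\ell$ | 157.88 | 8.64 | 167.71 | 7.45 |

*Table 1. Total yields quoted in [3] for $50\ {\rm fb}^{-1}$ at 14 TeV.*

The $e\mu$ yields are not given in [3]. We therefore need one more input, the fraction $\kappa$ of the SSD $ee$ signal in which both electrons are $N$-leptons.

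A rough count suggests its size. Let $W$ leptons and $N$-leptons be detected independently, with relative odds $t$. Same-sign pairs of types $NN$, $NW$ and $WW$ then occur as $1:6t:5t^2$ for stops and $1:2t:t^2$ for sbottoms. The $\mu\mu/ee$ ratios of [3] give $\kappa\approx0.7$ and $0.9$ respectively. This is only an estimate. We use $\kappa=0.7$ and display the range $0.5$–$0.9$. None of the general results depends on it.

## 4 Selection rule and discovery rates

### 4.1 Observables that cancel the background

For a subset $A$ of the leptons, define

$$
\chi_A=\prod_{i\in A}\sigma_i,\qquad q(A)=\sum_{i\in A}q_i,\qquad w(\sigma)=\prod_{i=1}^n\epsilon_i(\sigma_i)^{-1}. \tag{4.1}
$$

Up to a constant in each cell, $w$ depends only on the efficiency ratios.

**Result 1.** *An observable $f(\sigma)$ obeys $\sum_\sigma f b=0$ for every $b\in\mathcal C_r$ if and only if it is a linear combination of the $w\chi_A$ with $|q(A)|>r$.*

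*Proof.* Multiplying (3.1) by $w$ gives, up to a positive constant,

$$
b^\circ=\prod_{i\in F}\frac{1+\tau_i\sigma_i}{2}\prod_{(ij)\in M}\frac{1+\sigma_i\sigma_j}{2}. \tag{4.2}
$$

Each term in its expansion is a multiple of some $\chi_A$, where $A$ consists of neutral pairs and a subset of $F$. Hence $|q(A)|\le r$.

Conversely, let $|q(A)|\le r$. Choose $F\subset A$ to contain $|q(A)|$ leptons of the majority charge, and pair the rest of $A$ into a set $M$. Then

$$
\chi_A=\prod_{i\in F}(\delta_{\sigma_i,+}-\delta_{\sigma_i,-})\prod_{(ij)\in M}(2\delta_{\sigma_i\sigma_j}-1),
$$

which expands into functions of the form (4.2).

The $b^\circ$ therefore span exactly the $\chi_A$ with $|q(A)|\le r$. Since the $\chi_A$ form an orthogonal basis, $f/w$ must lie in the span of the remaining ones, and this is also sufficient. ∎

The observables of [3] are

$$
2e-2\mu=\tfrac12(\sigma_1+\sigma_2),\qquad 3e-3\mu=\tfrac14(\sigma_1+\sigma_2+\sigma_3+\sigma_1\sigma_2\sigma_3).
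$$

They cancel for $r=0$ but not for $r=1$. Table 2 shows what survives.

| Charges | Independent observables, $r=0$ | Surviving for $r=1$ |
|---|---|---|
| $+-$ | 2 | none |
| $++$ | 3 | $\sigma_1\sigma_2$ |
| $++-$ | 5 | $\sigma_1\sigma_2$ |
| $++--$ | 10 | $\sigma_1\sigma_2,\ \sigma_3\sigma_4$ |

*Table 2. Background-cancelling observables, with the factor $w$ omitted. Charge conjugates behave in the same way.*

One irregular lepton is the most that can be tolerated. The signal (2.1) belongs to $\mathcal C_2$, with its $N$-leptons playing the part of $F$. A test with false-positive probability at most $\alpha$ throughout $\mathcal C_2$ thus detects it with probability at most $\alpha$.

### 4.2 The optimal test

Let $z$ label cell and flavour, let $N_z$ be the counts, and let $\lambda$ be the rate of signal plus background. Define

$$
\mathcal D(\lambda\|b)=\sum_z\Big[\lambda_z\ln\frac{\lambda_z}{b_z}-\lambda_z+b_z\Big],\qquad I_r=\min_{b\in\mathcal C_r}\mathcal D(\lambda\|b). \tag{4.3}
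$$

The cone is closed and contains a strictly positive element, and $\mathcal D$ diverges at large $b$. The minimum is therefore attained, at some $b^*$. Put $g=\lambda/b^*$, with $g_z=0$ if $\lambda_z=0$, and

$$
T=\sum_zN_z\ln g_z,\qquad V=\sum_z\lambda_z\ln^2g_z .
$$

The next statement adapts the reverse information projection [14, 15] and the Chernoff–Stein argument to our cone.

**Result 2.** *Let $I_r>0$. Claiming a discovery when $T\ge\ln(1/\alpha)$ has false-positive probability at most $\alpha$ for every background in $\mathcal C_r$ and every $L$. The signal is found with probability at least $1-\beta$ if*

$$
LI_r-\sqrt{LV/\beta}\ \ge\ \ln(1/\alpha). \tag{4.4}
$$

*Any test whatever with these two error probabilities requires*

$$
LI_r+\sqrt{2LV/(1-\beta)}\ \ge\ \ln\frac{1-\beta}{2\alpha}. \tag{4.5}
$$

*Proof.* Moving from $b^*$ to $b^*+tb$ with $t>0$ cannot lower $\mathcal D$. Hence

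$$
\sum_zb_z(g_z-1)\le0\qquad\text{for all } b\in\mathcal C_r . \tag{4.6}
$$

Rescaling $b^*$ shows that $\sum b^*=\sum\lambda$, so $I_r=\sum\lambda\ln g$.

Under a background $b$, we have $\langle e^T\rangle=\exp[L\sum b(g-1)]\le1$. Markov's inequality gives the first claim. Under $\lambda$, $T$ has mean $LI_r$ and variance $LV$, so Chebyshev's inequality gives (4.4).

Finally, $e^T$ is the likelihood ratio of $\lambda$ to $b^*$. For any $c$, the power of any valid test is thus at most $\alpha e^c+P_\lambda(T>c)$. Choose $c=LI_r+\sqrt{2LV/(1-\beta)}$. The second term is then at most $(1-\beta)/2$, and (4.5) follows. ∎

As $\alpha\to0$ at fixed $\beta$, the least possible luminosity is therefore asymptotic to $\ln(1/\alpha)/I_r$. The weight $g$ must be fixed before looking at the data. A wrong signal model costs power but not validity.

We quote expected significances as $Z=\sqrt{2LI}$, the usual asymptotic measure [16]. The finite-sample threshold in Result 2 is $15.1$ at $5\sigma$, against $Z^2/2=12.5$. Using it raises the quoted luminosities by 20%.

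A candidate weight is easy to check. Any $g\ge0$ obeying (4.6) gives a valid test, and $\mathcal D(\lambda\|gb)\ge0$ implies

$$
I_r\ge\sum_z\lambda_z\ln g_z . \tag{4.7}
$$

Equality holds if $\lambda=gb$ for some $b\in\mathcal C_r$ with $\sum b=\sum\lambda$.

### 4.3 Gain over exchange symmetry

By an *exchange test* we mean one that is valid for every background with $wb$ even under $\sigma\to-\sigma$. This is the symmetry used in [3–6]. These backgrounds form a cone containing $\mathcal C_0$. The proof of Result 2 applies to it unchanged and gives an optimal exponent $I_{\rm ex}$.

**Result 3.** *Define the symmetrised rate*

$$
\bar\lambda(\sigma)=[\lambda(\sigma)+\lambda(-\sigma)]\,\frac{w(-\sigma)}{w(\sigma)+w(-\sigma)} .
$$

*Then $I_{\rm ex}=\mathcal D(\lambda\|\bar\lambda)$ and*

$$
I_0=I_{\rm ex}+\min_{b\in\mathcal C_0}\mathcal D(\bar\lambda\|b). \tag{4.8}
$$

*Proof.* If $wb$ is even, then $\bar\lambda/b$ is even. The rates $\lambda$ and $\bar\lambda$ have the same sum against any even function. Hence $\mathcal D(\lambda\|b)=\mathcal D(\lambda\|\bar\lambda)+\mathcal D(\bar\lambda\|b)$. Minimising over each cone gives the two statements. ∎

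The gain is strict unless $\bar\lambda\in\mathcal C_0$.

## 5 LHC phenomenology

Unless stated otherwise we set $\epsilon_e=\epsilon_\mu$, as in [3]. For unequal efficiencies, a weight $g$ found below is replaced by $1+t\,w(g-1)$, with $t>0$ small enough to keep it non-negative. This again satisfies (4.6).

### 5.1 $2e$, $e\mu$ and $2\mu$ signatures

Write SF for the same-flavour and OF for the opposite-flavour SSD events. The surviving observable is

$$
Q=N_{\rm SF}-N_{\rm OF}=N_{ee}+N_{\mu\mu}-N_{e\mu}, \tag{5.1}
$$

where $N_{e\mu}$ includes both orderings. By (2.3), its mean is $\delta^2$ times the yield with two $N$-leptons.

The relation $\langle Q\rangle=0$ is the *only* constraint on $\mathcal C_1$ in this channel. A generator with one irregular lepton places equal rate in one SF entry and one OF entry, and all four such combinations occur. Any non-negative table with equal SF and OF totals is a non-negative combination of them.

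This has two consequences.

- Any values of $\lambda_{ee}$ and $\lambda_{\mu\mu}$ can be reproduced by a background in $\mathcal C_1$. A valid test using only these counts has power at most $\alpha$, at every luminosity.
- Given the total count, $N_{\rm SF}$ is binomial with probability $1/2$ for every background in $\mathcal C_1$. This gives an exact $p$-value.

The exponents have closed forms. Let

$$
\Phi(u,v)=u\ln\frac{2u}{u+v}+v\ln\frac{2v}{u+v}.
$$

Keeping the two orderings $e\mu$ and $\mu e$ separate, in each cell

$$
I_1=\Phi(\lambda_{\rm SF},\lambda_{\rm OF}),\qquad
I_{\rm ex}=\Phi(\lambda_{ee},\lambda_{\mu\mu})+\Phi(\lambda_{e\mu},\lambda_{\mu e}),\qquad
I_0=I_{\rm ex}+I_1 . \tag{5.2}
$$

The first formula is the equality case of (4.7), with $g=2\lambda_{\rm SF}/(\lambda_{\rm SF}+\lambda_{\rm OF})$ on SF events and the analogous weight on OF events. The others follow from Result 3, since $\mathcal C_0$ contains only uniform tables. The correlation that survives fake leptons is thus exactly the information that exchange tests discard.

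**Result 4.** *For a pure $ee$ signal on a background in $\mathcal C_0$, at any signal-to-background ratio,*

$$
\tfrac12I_{\rm ex}\le I_1\le I_{\rm ex},\qquad \tfrac32I_{\rm ex}\le I_0\le2I_{\rm ex}. \tag{5.3}
$$

*Proof.* Let each of the four background entries be $B$ and the signal be $yB$. With $h(y)=\Phi(1+y,1)$, we have $I_{\rm ex}=Bh(y)$ and $I_1=2Bh(y/2)$.

Now $h(0)=h'(0)=0$, and $h''=1/[(1+y)(2+y)]$ is positive and decreasing. Convexity of $h$ gives $h(y/2)\le h(y)/2$. Concavity of $h'$ gives $h'(y/2)\ge h'(y)/2$, which integrates to $h(y/2)\ge h(y)/4$. The bounds on $I_0$ follow from (5.2). ∎

For this signal, the optimal test saves at least a third of the luminosity. Using $Q$ alone costs at most a factor of two, in return for immunity to single fakes.

**Miscalibration.** Suppose that, after weighting, each regular lepton retains a bias $|\langle\sigma\rangle|\le\eta$. Let $B_0$ and $B_1$ be the weighted yields with zero and one irregular lepton, and let $B_2$ be everything else. Independence of the regular leptons gives

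$$
|\langle Q\rangle|\le\eta^2B_0+\eta B_1+B_2,\qquad
|\langle N_{ee}-N_{\mu\mu}\rangle|\le\eta B_0+\tfrac{1+\eta}2B_1+B_2 . \tag{5.4}
$$

Both bounds can be attained. The term $B_2$ includes double fakes and $Z\to ee$ with a charge flip, and it must be controlled separately.

For $B_1=1030$, the full SSD background implied by Table 1, and $\eta=0.03$, the bounds are 31 and 530 events. The corresponding BP3 signals are 447 and 630 events.

The calibration can even be dropped.

**Result 5.** *Let $\rho=\epsilon_e/\epsilon_\mu$ be an unknown function of the kinematics, with $\rho_{\max}/\rho_{\min}\le R$. The total SSD rates of any background in $\mathcal C_1$ obey*

$$
4\,b_{ee}\,b_{\mu\mu}\le R\,b_{e\mu}^2 . \tag{5.5}
$$

*Every positive triple satisfying (5.5) is realised by such a background.*

*Proof.* In the order $(ee,e\mu,\mu\mu)$, every background is a non-negative combination of vectors $(\rho,1,0)$ and $(0,\rho,1)$. With $\rho_0=\sqrt{\rho_{\min}\rho_{\max}}$, each of them satisfies

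$$
b_{ee}/\rho_0+\rho_0\,b_{\mu\mu}\le\sqrt R\;b_{e\mu}.
$$

The same holds for their sum, and the arithmetic–geometric mean inequality gives (5.5).

Conversely, combine $(R\rho,1,0)$ and $(0,\rho,1)$ to obtain given values of $b_{ee}$ and $b_{\mu\mu}$. Then $b_{e\mu}=b_{ee}/(R\rho)+\rho\,b_{\mu\mu}$. As $\rho$ varies, this takes every value from $2\sqrt{b_{ee}b_{\mu\mu}/R}$ upwards. ∎

Equation (5.5) can be tested with the exact Hardy–Weinberg test of genetics [17]. Given $N_{\rm tot}$ events containing $m$ muons in all,

$$
P(N_{e\mu}=j)\propto\frac{\theta^{j/2}}{j!\,\big(\frac{m-j}2\big)!\,\big(N_{\rm tot}-\frac{m+j}2\big)!},\qquad \theta=\frac{\lambda_{e\mu}^2}{\lambda_{ee}\lambda_{\mu\mu}} .
$$

This family has a monotone likelihood ratio, and backgrounds have $\theta\ge4/R$. The lower tail at $\theta=4/R$ is therefore a valid $p$-value.

**Benchmark points.** We average the $ee$ and $\mu\mu$ backgrounds of Table 1. Result 1 then fixes the missing yields:

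$$
B_{e\mu}=B_{ee}+B_{\mu\mu}=515.05,\qquad S_{e\mu}=(1-\kappa)S_{ee}+S_{\mu\mu}.
$$

Table 3 follows from (5.2) with a single cell, omitting the untabulated ordering term. Its last row uses the divergence (4.3) from the set (5.5), with $R=1$.

| Test | Background | BP1 | BP2 | BP3 | $L_{5\sigma}$ for BP3 (fb⁻¹) |
|---|---|---|---|---|---|
| $2e-2\mu$, as quoted in [3] | $\mathcal C_0$ | 24.9 | 7.6 | 25.4 | 1.9 |
| $2e-2\mu$, corrected | $\mathcal C_0$ | 18.5 | 1.3 | 19.0 | 3.5 |
| $2e-2\mu$ with $Q$ | $\mathcal C_0$ | 21.0 (19.7–22.8) | 1.5 | 21.6 (20.3–23.5) | 2.7 |
| $2e-2\mu$ | $\mathcal C_1$ | 0 | 0 | 0 | none |
| $Q$ | $\mathcal C_1$ | 10.0 (6.9–13.4) | 0.7 | 10.4 (7.1–13.9) | 12 |
| Eq. (5.5) | $\mathcal C_1$, unknown constant $\rho$ | 6.0 (3.0–9.2) | 0.6 | 6.1 (3.0–9.4) | 34 |

*Table 3. Expected SSD significances at $50\ {\rm fb}^{-1}$ for $\kappa=0.7$. Brackets give $\kappa=0.5$–$0.9$.*

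The first row is reproduced by $S/\sqrt{S+B}$ with both $S$ and $B$ taken as flavour differences. The variance of a difference of Poisson counts is, however, the *sum* of their means. The second row is therefore the proper baseline, and the $7.6\sigma$ of BP2 does not survive.

Adding $Q$ gains a factor of $1.3$ in luminosity for BP1 and BP3. This is below the range (5.3) because $W$ leptons dilute the signal.

### 5.2 $3\ell$ signature

At higher multiplicity, inequalities supply further tests. Let $k$ be the number of electrons.

**Result 6.** *For every $n\ge2$, the weight*

$$
g_n=\frac{2\max(k-1,0)}{n-1} \tag{5.6}
$$

*has mean at most one on every background in $\mathcal C_1$. For a pure sample with two $N$-electrons and $n-2$ leptons from $W$ decays, it is the optimal weight among tests that count only $k$.*

*Proof.* If the irregular lepton is an electron, then $k-1$ counts the electrons among $n-1$ regular leptons. Its mean is $(n-1)/2$, so $\langle g_n\rangle=1$. If it is a muon, $k$ is lower by one and $\langle g_n\rangle\le1$.

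If there is no irregular lepton, then $\langle k\rangle=n/2$ and $P(k=0)=P(k=n)\le1/2$. Hence

$$
\langle\max(k-1,0)\rangle=\frac n2-1+P(k=0)\le\frac{n-1}2 .
$$

For optimality, compare the signal with a background of equal total rate, made of one irregular electron and $n-1$ leptons from $W$ decays. The ratio of their distributions in $k$ is

$$
2\binom{n-2}{k-2}\Big/\binom{n-1}{k-1}=g_n ,
$$

which is the equality case of (4.7). ∎

The validity of $g_n$ uses only the exchange symmetry of the regular leptons. It therefore also holds when identical-lepton interference is kept.

For $n=3$, the replacement for $3e-3\mu$ is the inequality

$$
\langle N_{3e}\rangle\le\langle N_{e\mu\mu}\rangle+\langle N_{3\mu}\rangle . \tag{5.7}
$$

The pure signal of Result 6 puts half of its events on the left and none on the right. Its exponent is $\frac12\ln2$ per event. Ref. [3] gives no $e\mu\mu$ yield, so we quote no benchmark number for (5.7).

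### 5.3 $4\ell$ signature

For $n=4$, Result 6 reads

$$
\langle3N_{4e}+N_{3e\mu}\rangle\le\langle N_{2e2\mu}+3N_{e3\mu}+3N_{4\mu}\rangle , \tag{5.8}
$$

with an exponent of $\frac14\ln\frac{64}{27}=0.216$ per signal event. Unlike the rate measurement of [3], this needs no prediction for $t\bar tZ$.

Following [3], we take two of the four signal leptons to be $N$-electrons and the background to be $t\bar tZ$. For $k=4,3,2,1,0$ the distributions are $(1,2,1,0,0)/4$ and $(1,2,2,2,1)/8$ respectively. The weight $1+0.9(g_4-1)$ in (4.7) gives

$$
LI_1\ge0.2025\,S-0.807\,B .
$$

This is $Z\ge7.2$ for BP1 and $Z\ge7.5$ for BP3 at $50\ {\rm fb}^{-1}$.

Exponents of disjoint channels add. We treat the selections of [3] as exclusive in lepton multiplicity and take $\kappa=0.7$.

- For $\mathcal C_1$, the SSD and $4\ell$ channels give $Z^2\ge153$ for BP1 and $163$ for BP3. Discovery needs about $8\ {\rm fb}^{-1}$.
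- For $\mathcal C_0$, exchange tests in the OSD, $3\ell$ and $4\ell$ channels add $26+75+145$ to the SSD value $Z^2=442$ for BP1. They add $31+55+155$ to $468$ for BP3. Both points need about $1.8\ {\rm fb}^{-1}$, against $2.1\ {\rm fb}^{-1}$ for the same combination without $Q$.

### 5.4 Reconstruction of RHN

Result 1 holds in each cell, so it applies to any flavour-blind distribution. Fill the $M_{\ell jj}$ histogram of SSD events with the weight $w\sigma_1\sigma_2$.

Every background in $\mathcal C_1$ then cancels in expectation, bin by bin. So does every signal event that pairs an $N$-lepton with a $W$ lepton, or two $W$ leptons, since these events also have the form (3.1) with $r\le1$. What remains is $\delta^2$ times the distribution of events with two $N$-leptons.

The peak at $m_N$ found in [3] can thus be extracted without simulating these contributions. Wrong jet assignments within the surviving events are not removed.

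## 6 Conclusion

The flavour differences proposed for the supersymmetric $U(1)'$ seesaw cancel the background only if all of its leptons are flavour symmetric. We have found all linear flavour observables that cancel it when this fails. A product of flavour signs survives $r$ irregular leptons exactly when the leptons in the product carry net charge greater than $r$ in magnitude.

For RHN pairs, one irregular lepton can be tolerated and two cannot. In the SSD channel the optimal observable is $ee+\mu\mu-e\mu$. It provides a discovery test where $2e-2\mu$ provides none, and for symmetric backgrounds it adds precisely the information missed by exchange tests. The inequalities (5.5), (5.7) and (5.8) extend the method to unknown efficiencies and to the $3\ell$ and $4\ell$ channels.

These statements are exact under the hypothesis (3.1). The benchmark luminosities also rely on the yields of [3], the estimate of $\kappa$ and the asymptotic significance. A detector-level study should determine $\kappa$ and the residual background $B_2$ in (5.4).

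## References

[1] P. Bandyopadhyay, E. J. Chun and J.-C. Park, arXiv:1105.1652.

[2] W.-Y. Keung and G. Senjanović, Phys. Rev. Lett. 50 (1983) 1427.

[3] P. Bandyopadhyay and E. J. Chun, arXiv:1412.7312.

[4] S. Bressler, A. Dery and A. Efrati, Phys. Rev. D 90 (2014) 015025.

[5] M. Birman et al., arXiv:2203.07529.

[6] S. Bressler, I. Savoray and Y. Zurgil, arXiv:2401.09530.

[7] C. G. Lester and B. H. Brunt, JHEP 03 (2017) 149, arXiv:1612.02697.

[8] ATLAS Collaboration, arXiv:2112.08090.

[9] ATLAS Collaboration, arXiv:2211.16178.

[10] *Search for three top quark production in single-lepton, same-sign dilepton, and multilepton final states in proton-proton collisions at $\sqrt s=13$ TeV*, arXiv:2612.25344.

[11] I. Hinchliffe, F. E. Paige, M. D. Shapiro, J. Söderqvist and W. Yao, Phys. Rev. D 55 (1997) 5520.

[12] CMS Collaboration, arXiv:1103.1348.

[13] A. J. Barr, arXiv:hep-ph/0511115.

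[14] P. Grünwald, R. de Heide and W. Koolen, *Safe testing*, J. R. Stat. Soc. B 86 (2024) 1091.

[15] M. Larsson, A. Ramdas and J. Ruf, arXiv:2402.18810.

[16] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71 (2011) 1554.

[17] H. Levene, Ann. Math. Stat. 20 (1949) 91; J. B. S. Haldane, J. Genet. 52 (1954) 631.
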